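\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\OO{\mathcal{O}}
\def\fp{\mathfrak{p}}
\def\fb{\mathfrak{b}}

\title{The generalized Euclidean algorithm in real quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}\label{S:intro}

Let $\OO$ be an order in a number field $K$, and write $N$ for the norm from $K$ to $\Q$.
Following Johnson, Queen, and Sevilla~\cite{jqs}, we say that $\OO$ is \emph{generalized Euclidean}
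if, whenever $\alpha,\beta\in\OO$ generate a principal ideal and $\beta\neq 0$, some $\gamma\in\OO$ satisfies
$|N(\alpha-\gamma\beta)|<|N(\beta)|$.
We apply the same term to $K$ when its ring of integers has this property.
Thus a field is norm-Euclidean exactly when it is generalized Euclidean and has class number one.
For $K=\Q(\sqrt d)$ with $d>1$ squarefree, this happens precisely when
\begin{equation}\label{E:list}
  d=2,3,5,6,7,11,13,17,19,21,29,33,37,41,57,73\,;
\end{equation}
see~\cite{chatland.davenport, bsd}. Two more examples appear once larger class numbers are allowed.

\begin{theorem}[Johnson--Queen--Sevilla]\label{T:jqs}
The fields $\Q(\sqrt{10})$ and $\Q(\sqrt{65})$, which have class number two, are generalized Euclidean.
\end{theorem}

In the same paper, from 1985, these authors conjectured that there are no further real quadratic examples,
but their classification is incomplete when $d\equiv 1\pmod 4$.
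(See also Cerri~\cite{cerri}, who found examples of higher degree that are not norm-Euclidean.)
Finiteness was established only recently, by Adajar, McGown, Pollack, and Trevi\~no.

\begin{theorem}[{\cite[Theorem~1]{ampt}}]\label{T:ampt}
Only finitely many quadratic orders are generalized Euclidean.
\end{theorem}

Their proof combines Heilbronn's Criterion with asymptotic estimates for character non-residues,
and it gives no numerical bound on the discriminant.
Our principal result is the conjecture of Johnson, Queen, and Sevilla.

\begin{theorem}\label{T:main}
Let $d>1$ be squarefree. Then $\Q(\sqrt d)$ is generalized Euclidean if and only if
\[
  d=2,3,5,6,7,10,11,13,17,19,21,29,33,37,41,57,65,73\,.
\]
\end{theorem}

Part of the argument applies to all orders of unit rank one, that is, to orders in real quadratic,
complex cubic, and totally complex quartic fields.

\begin{theorem}\label{T:rank.one}
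Only finitely many orders of unit rank one are generalized Euclidean.
The discriminant $D$ of such an order satisfies $D<1073$ in the quadratic case and
$|D|\leq 1260^2$ in the cubic case.
\end{theorem}

In degree greater than two, the finiteness theorems of~\cite{ampt} concern the pure orders $\Z[m^{1/n}]$,
and they assume the GRH when $n$ is odd. Theorem~\ref{T:rank.one} shows, for instance, that
$\Z[m^{1/3}]$ is not generalized Euclidean for any non-cube $m>242$.
We do not determine the cubic and quartic examples; the complex cubic fields of class number one
among them were recently determined in~\cite{bbt}.

All of our results are unconditional, and the numerical work is small enough to be checked by hand.

\section{Summary}\label{S:summary}

Throughout, $\OO$ is an order of unit rank one and discriminant $D$ in a field $K$ of degree $n\in\{2,3,4\}$.
When a statement concerns a field, $\OO$ is its ring of integers. Put
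\[
  m(\xi)=\inf_{\gamma\in\OO}|N(\xi-\gamma)|\quad(\xi\in K),
  \qquad
  M(\OO)=\sup_{\xi\in K}m(\xi)\,.
\]
We rely on the following classical lower bound, which is proved in the cited papers for general
norm forms and so covers non-maximal orders.

\begin{theorem}[Davenport, Cassels, Ennola]\label{T:davenport}
There are constants $\kappa_2,\kappa_3,\kappa_4>0$ such that every order of unit rank one satisfies
$M(\OO)\geq\sqrt{|D|}/\kappa_n$. One may take $\kappa_2=16+6\sqrt6$ and $\kappa_3=420$.
\end{theorem}

The existence of the constants is due to Davenport~\cite{davenport:quadratic, davenport:cubic, davenport:quartic}.
Cassels~\cite{cassels} gave another proof and the value of $\kappa_3$, and the value of $\kappa_2$
is due to Ennola~\cite{ennola}; see also the survey~\cite{lemmermeyer}.

Theorem~\ref{T:davenport} does not by itself apply to our problem. A generalized Euclidean order is required to satisfy
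$m(\alpha/\beta)<1$ only when $\alpha\OO+\beta\OO$ is principal, and the theorem says nothing about this ideal.
We will show that the requirement nevertheless restricts $m(\xi)$ at every point of $K$.

\begin{proposition}\label{P:general}
If $\OO$ is generalized Euclidean, then $M(\OO)\leq n$.
\end{proposition}

For quadratic orders we need a sharper statement.
Let $\langle s\rangle$ denote the distance from $s$ to the nearest integer.

\begin{proposition}\label{P:quadratic}
Let $\OO$ be a generalized Euclidean real quadratic order, and let $\xi=(r+s\sqrt D)/2$ with $r,s\in\Q$.
If $m(\xi)\geq 1+\delta$ with $\delta>0$, then
\begin{equation}\label{E:key}
  \frac{\sqrt D}{2}\leq\bigl(1-\langle s\rangle\bigr)\sqrt D\leq 1+\delta+\frac1\delta\,.
\end{equation}
\end{proposition}

Proposition~\ref{P:general} and Theorem~\ref{T:davenport} give $|D|\leq (n\kappa_n)^2$, and by Hermite's theorem
only finitely many orders have a given discriminant.
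The bound $D<1073$ for quadratic orders is deduced from Proposition~\ref{P:quadratic} in Corollary~\ref{C:bound}.
Together these prove Theorem~\ref{T:rank.one}.

To reach Theorem~\ref{T:main} we apply Proposition~\ref{P:quadratic} to two more kinds of points.
The first kind comes from a non-principal ideal of least norm.

\begin{proposition}\label{P:class}
Let $K$ be a generalized Euclidean real quadratic field with $D>49$ and class number $h>1$. Then:
\begin{enumerate}
\item $h$ is even;
\item if $D$ is even, the prime ideal above $2$ is principal.
\end{enumerate}
\end{proposition}

The second kind comes from the ramified primes, by way of Heilbronn's Criterion.

\begin{proposition}\label{P:table}
Let $K$ be a real quadratic field with $49<D<1073$ and $D\neq 65$.
If $K$ satisfies conditions (1) and (2) of Proposition~\ref{P:class}, then $K$ is not generalized Euclidean.
\end{proposition}

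Theorem~\ref{T:main} now follows. The fields on its list are generalized Euclidean by~\eqref{E:list} and
Theorem~\ref{T:jqs}. The list includes every field with $D\leq 49$ and every generalized Euclidean
field with $h=1$. A generalized Euclidean field with $D>49$ and $h>1$ has $D=65$, by
Theorem~\ref{T:rank.one} and Propositions~\ref{P:class} and~\ref{P:table}.

In Section~\ref{S:comp} we verify Proposition~\ref{P:table}, granting Proposition~\ref{P:quadratic}.
Section~\ref{S:bounds} contains the main step, in which an arbitrary $\xi\in K$ is traded for the point
$\xi+1/(1-\eta)$ with $\eta$ a suitable unit; this proves Proposition~\ref{P:general}.
Propositions~\ref{P:quadratic} and~\ref{P:class} are proved in Sections~\ref{S:quadratic} and~\ref{S:ideals}.

\section{Computation for Proposition~\ref{P:table}}\label{S:comp}

Let $K=\Q(\sqrt d)$ with $d>1$ squarefree, so that $D=d$ or $D=4d$.
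Heilbronn's Criterion~\cite{heilbronn} rests on the fact that the norm of an integer of $K$ is determined
modulo $D$ by its residue class modulo $\sqrt D$. As in~\cite[Lemma~4.1]{lezowski.mcgown}, we use this
kind of congruence to bound $m(\xi)$ from below. The local restrictions in the next lemma are classical; compare
\cite{behrbohm.redei} and~\cite[Section~14.9]{hardy.wright}.

\begin{lemma}\label{L:heilbronn}
Let $x\in\Z$ and $\gamma\in\OO$. Then $N(x/\sqrt D-\gamma)=k-x^2/D$ for an integer $k$ with the following properties.
\begin{enumerate}
\item[(a)] If $e$ is an odd common divisor of $x$ and $D$, then $k$ is a square modulo $e$.
\item[(b)] If $x\equiv 2$ and $d\equiv 2\pmod 4$, then $k\not\equiv 2,3\pmod 4$.
\item[(c)] If $x\equiv 2$ and $d\equiv 3\pmod 4$, then $k\not\equiv 5,6\pmod 8$.
\end{enumerate}
Consequently, if one of these properties excludes all integers $k\in[A,B]$, where $A,B\in\Z$, and if
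$A+\delta\leq x^2/D\leq B-\delta$ with $\delta>0$, then $m(x/\sqrt D)\geq 1+\delta$.
\end{lemma}

\begin{proof}
Write $\gamma=(u+v\sqrt D)/2$ with $u,v\in\Z$. Expanding the norm gives
\[
  k=\frac{u^2-Dv^2}{4}+vx=N(\gamma)+vx\in\Z\,.
\]
In case (a) we have $4k\equiv u^2\pmod e$. In the other two cases $u=2w$ is even, and $k=w^2+t$ with $t=vx-dv^2$.
In case (b), $t\equiv 2v-2v^2\equiv 0\pmod 4$.
In case (c), if $v$ is odd then $t\equiv 3\pmod 4$, so $k\equiv 0,3\pmod 4$.
If instead $v=2v_0$, then $t\equiv 4(v_0+v_0^2)\equiv 0\pmod 8$, so $k\equiv 0,1,4\pmod 8$.
For the last assertion, note that every $k$ that occurs satisfies $k\leq A-1$ or $k\geq B+1$.
\end{proof}

The version of Heilbronn's Criterion in~\cite[Proposition~5]{ampt} carries a coprimality hypothesis, which
ensures that the numerator and denominator generate a principal ideal.
Proposition~\ref{P:quadratic} frees us from that hypothesis, and this is what makes case (a) available.

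We now list the fields to be treated. By genus theory, $h$ is even only if $D=D_1D_2$ for coprime
fundamental discriminants $1<D_1<D_2$. If $D<1073$ is odd, then $D_1\in\{5,13,17,21,29\}$.
These five choices give $34$, $12$, $8$, $3$, and $1$ values of $D$, respectively.
They are $65$, $85$, $105$, and the $55$ odd discriminants in Table~\ref{Table:A}.

If $D<1073$ is even, then $d\leq 268$. One of $D_1,D_2$ is odd, so $d$ has a divisor greater than $1$ that is congruent to $1$ modulo $4$.
By condition (2), one of the equations $w^2-dv^2=\pm2$ is solvable in integers.
Hence the odd prime factors of $d$ are all congruent to $1$ or $7$ modulo $8$, or else all congruent to $1$ or $3$ modulo $8$.
This leaves
\begin{align*}
  d&=34,66,82,102,114,146,178,194,226,238,246,258\,,\\
  d&=51,119,123,187,219,267\,,
\end{align*}
which correspond to the $18$ even discriminants in Table~\ref{Table:A}.

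\begin{table}
\centering
\small
\begin{tabular}{lrrll}
\toprule
$D$ & $e$ & $x$ & $[A,B]$ & $x^2/D$\\
\midrule
145, 165, 185 & 5 & 20 & $[2,3]$ & 2.75, 2.16\\
205 & 5 & 40 & $[7,8]$ & 7.80\\
265, 285 & 5 & 25 & $[2,3]$ & 2.35, 2.19\\
305 & 5 & 100 & $[32,33]$ & 32.78\\
345, 365, 385 & 5 & 30 & $[2,3]$ & 2.60, 2.33\\
445, 465, 485, 505, 545, 565 & 5 & 35 & $[2,3]$ & 2.75, 2.16\\
645, 665, 685, 705 & 5 & 40 & $[2,3]$ & 2.48, 2.26\\
745, 785, 805, 865, 885, 905 & 5 & 45 & $[2,3]$ & 2.71, 2.23\\
965, 985, 1005, 1045, 1065 & 5 & 50 & $[2,3]$ & 2.59, 2.34\\
777 & 7 & 98 & $[12,13]$ & 12.36\\
561 & 11 & 66 & $[6,8]$ & 7.76\\
957 & 11 & 77 & $[6,8]$ & 6.19\\
221, 273 & 13 & 39 & $[5,8]$ & 6.88, 5.57\\
377, 429, 481 & 13 & 52 & $[5,8]$ & 7.17, 5.62\\
533 & 13 & 104 & $[18,21]$ & 20.29\\
689, 741, 793 & 13 & 65 & $[5,8]$ & 6.13, 5.32\\
897, 949, 1001 & 13 & 78 & $[5,8]$ & 6.78, 6.07\\
476, 493 & 17 & 51 & $[5,7]$ & 5.46, 5.27\\
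629, 697 & 17 & 85 & $[10,12]$ & 11.48, 10.36\\
901, 969 & 17 & 102 & $[10,12]$ & 11.54, 10.73\\
1037 & 17 & 153 & $[22,24]$ & 22.57\\
357 & 21 & 63 & $[10,14]$ & 11.11\\
609 & 21 & 84 & $[10,14]$ & 11.58\\
861 & 21 & 105 & $[10,14]$ & 12.80\\
\midrule
136 & 4 & 18 & $[2,3]$ & 2.38\\
264 & 4 & 26 & $[2,3]$ & 2.56\\
328, 408 & 4 & 30 & $[2,3]$ & 2.74, 2.20\\
456 & 4 & 34 & $[2,3]$ & 2.53\\
584 & 4 & 38 & $[2,3]$ & 2.47\\
712, 776 & 4 & 42 & $[2,3]$ & 2.47, 2.27\\
904, 952, 984, 1032 & 4 & 50 & $[2,3]$ & 2.76, 2.42\\
\midrule
204 & 8 & 34 & $[5,6]$ & 5.66\\
492 & 8 & 82 & $[13,14]$ & 13.66\\
748 & 8 & 66 & $[5,6]$ & 5.82\\
876 & 8 & 70 & $[5,6]$ & 5.59\\
1068 & 8 & 78 & $[5,6]$ & 5.69\\
\bottomrule
\end{tabular}
\caption{Points with $m(x/\sqrt D)\geq 8/7$. The last column gives $x^2/D$, truncated to two decimals,
for the first and last $D$ in the row.}\label{Table:A}
\end{table}

In each row of the table, Lemma~\ref{L:heilbronn} excludes the integers in $[A,B]$ by a congruence modulo $e$.
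The three blocks correspond to cases (a), (b), and (c).
The last column shows that $A+1/7\leq x^2/D\leq B-1/7$, and so $m(x/\sqrt D)\geq 8/7$.
For $\xi=x/\sqrt D$ we have $s=2x/D$. If $K$ were generalized Euclidean, \eqref{E:key} would give
\[
  \max\left\{\frac{\sqrt D}{2},\ \frac{D-2x}{\sqrt D}\right\}\leq\frac{57}{7}<8.15\,.
\]
When $D\geq 266$ the first term in the maximum exceeds $8.15$. For the nine smaller discriminants in the table
the second term exceeds $8.5$, its least value being $100/\sqrt{136}$.
Hence no field in the table is generalized Euclidean.

For $D=85$ we take $e=5$, $x=15$, and $[A,B]=[2,3]$. Here $x^2/D=45/17$, so we may take $\delta=1/3$,
and \eqref{E:key} fails because $\sqrt{85}/2>13/3$.

For $D=105$ we exhibit a pair that cannot be divided. Let
\[
  \alpha=4+\sqrt{105}\,,\qquad \pi=21+2\sqrt{105}\,,\qquad \beta=2\pi\,.
\]
Since $N(\alpha)=-89$ and $N(\beta)=84$ are coprime, $\alpha\OO+\beta\OO=\OO$.
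The ideal $\pi\OO$ has norm $21$, so it is the product of the ramified primes above $3$ and $7$.
It is therefore stable under conjugation, contains $\sqrt{105}$, and meets $\Z$ in $21\Z$.
Suppose that $\rho\equiv\alpha\pmod\beta$ and $|N(\rho)|<84$. Then $N(\rho)\equiv -89\pmod{42}$, so
\[
  N(\rho)\in\{-47,-5,37,79\}\,.
\]
Every norm is a square modulo $5$, which rules out $-47$ and $37$.
In the other two cases $\rho$ generates a prime ideal above $5$ or $79$, so it is a unit multiple of
$10+\sqrt{105}$ or of $32\pm3\sqrt{105}$.
The fundamental unit $41+4\sqrt{105}$ is congruent to $-1$ modulo $\pi$, and $32\equiv-10\pmod{21}$.
Thus $\rho\equiv\pm10\pmod\pi$, whereas $\alpha\equiv 4\pmod\pi$.
This contradiction completes the proof of Proposition~\ref{P:table}.

\section{Bounds on the Euclidean minimum in unit rank one}\label{S:bounds}

We return to an arbitrary order $\OO$ of unit rank one. The field $K$ has two archimedean completions $K_1$ and $K_2$,
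and we regard $K$ as a subring of $K_1\times K_2$. In particular $1=(1,1)$.
For $X\in K_i$, put $\|X\|=|X|$ if $K_i=\R$ and $\|X\|=|X|^2$ if $K_i=\C$.
Then $|N(\xi)|=\|\xi_1\|\,\|\xi_2\|$ for $\xi=(\xi_1,\xi_2)\in K$, and in both cases
\begin{equation}\label{E:triangle}
  \|X+X'\|^{1/2}\leq\|X\|^{1/2}+\|X'\|^{1/2}\,.
\end{equation}

The next lemma transfers the division property to the points $\xi+(1,0)$, which do not lie in $K$.
Approximating such a point by points of $K/\OO$ that are fixed by a unit is a device going back to
Barnes and Swinnerton-Dyer~\cite{bsd}. What we need in addition is that the approximating points
have coprime numerator and denominator.

\begin{lemma}\label{L:shift}
Suppose that $\OO$ is generalized Euclidean. For every $\xi\in K$ and every $\lambda>1$ there exists
$(X,Y)\in K_1\times K_2$ such that
\[
  \|X\|\,\|Y\|<\lambda\,,\qquad (X-1,Y)\in\xi+\OO\,,\qquad (X,Y+1)\in\xi+\OO\,.
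\]
\end{lemma}

\begin{proof}
Since $(1,1)\in\OO$, each of the last two conditions says that $(X,Y)$ lies in $\xi+(1,0)+\OO$.

Choose $c\in\Z^+$ with $c\xi\in\OO$. The group $(\OO/c^2\OO)^\times$ is finite and $\OO^\times$ has rank one.
Hence there are units $\eta=(\eta_1,\eta_2)$ of $\OO$ with $\eta\equiv 1\pmod{c^2\OO}$ for which
\[
  T=\|\eta_2\|=\|\eta_1\|^{-1}
\]
is arbitrarily large. Take one with $T\geq 4$, and set
\[
  \beta=1-\eta\,,\qquad \alpha=1+\beta\xi\,.
\]
Both $\beta\xi$ and $\beta\xi^2$ belong to $\OO$, so the identity
$\alpha(1-\beta\xi)+\beta(\beta\xi^2)=1$ shows that $\alpha\OO+\beta\OO=\OO$.
By hypothesis, the coset $\alpha/\beta+\OO$ contains an element $w=(w_1,w_2)$ with $\|w_1\|\,\|w_2\|<1$.

Multiplication by $\eta$ maps this coset onto itself, because $\eta\alpha/\beta=\alpha/\beta-\alpha$.
If $w\neq 0$, we may therefore multiply $w$ by a power of $\eta$ to arrange that $T^{-1/2}<\|w_1\|\leq T^{1/2}$.
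Whether or not $w=0$, we then have
\begin{equation}\label{E:balanced}
  \|w_1\|\,\|w_2\|<1\,,\qquad \|w_1\|\leq T^{1/2}\,,\qquad \|w_2\|\leq T^{1/2}\,.
\end{equation}

On the other hand,
\[
  \frac\alpha\beta=\xi+\frac{1}{1-\eta}=\xi+(1,0)+(t_1,t_2)\,,
  \qquad t_1=\frac{\eta_1}{1-\eta_1}\,,\quad t_2=\frac{1}{1-\eta_2}\,.
\]
As $T\geq 4$, we have $|\eta_1|\leq 1/2$ and $|\eta_2|\geq 2$, and so $\|t_1\|,\|t_2\|\leq 4/T$.
The point $(X,Y)=(w_1-t_1,w_2-t_2)$ lies in $\xi+(1,0)+\OO$. By \eqref{E:triangle} and \eqref{E:balanced},
\begin{align*}
  \bigl(\|X\|\,\|Y\|\bigr)^{1/2}
  &\leq\bigl(\|w_1\|^{1/2}+2T^{-1/2}\bigr)\bigl(\|w_2\|^{1/2}+2T^{-1/2}\bigr)\\
  &\leq 1+4T^{-1/4}+4T^{-1}\,.
\end{align*}
This is less than $\lambda^{1/2}$ when $T$ is large enough.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:general}]
Let $\xi\in K$ and $\lambda>1$, and take $(X,Y)$ from Lemma~\ref{L:shift}. Then
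\begin{equation}\label{E:two}
  m(\xi)\leq\|X-1\|\,\|Y\|\,,\qquad m(\xi)\leq\|X\|\,\|Y+1\|\,.
\end{equation}
We consider each degree in turn.
\begin{enumerate}
\item
Suppose $n=2$. Then $|XY|<\lambda$, and \eqref{E:two} gives
\[
  m(\xi)\leq|XY|+\min\{|X|,|Y|\}<\lambda+\lambda^{1/2}<2\lambda\,.
\]
\item
Suppose $n=3$, with $K_1=\R$ and $K_2=\C$. If $|X|\geq 1/2$, then $|X-1|\leq 3|X|$ and so $m(\xi)<3\lambda$.
If $|X|<1/2$, then
\[
  m(\xi)\leq\bigl(|X|^{1/2}|Y|+|X|^{1/2}\bigr)^2<\bigl(\lambda^{1/2}+2^{-1/2}\bigr)^2<3\lambda\,.
\]
\item
Suppose $n=4$. Then $|XY|<\lambda^{1/2}$, and
\[
  m(\xi)^{1/2}\leq|XY|+\min\{|X|,|Y|\}<\lambda^{1/2}+\lambda^{1/4}<2\lambda^{1/2}\,.
\]
\end{enumerate}
In every case $m(\xi)<n\lambda$, and we let $\lambda\to1$.
\end{proof}

\section{The real quadratic case revisited}\label{S:quadratic}

Let $\OO$ be a real quadratic order, embedded in $\R^2$ so that $\sqrt D$ maps to $(\sqrt D,-\sqrt D)$.
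The two coordinates of $(r+s\sqrt D)/2$ then differ by $s\sqrt D$, and on $\OO$ the coefficient $s$ runs through $\Z$.
A coset of $\OO$ is thus confined to a family of widely spaced parallel lines.
We use this to show that one coordinate of the point in Lemma~\ref{L:shift} must be large.

\begin{proof}[Proof of Proposition~\ref{P:quadratic}]
The first inequality in \eqref{E:key} is clear.
Replacing $\xi$ by $\pm\xi+\gamma$ with $\gamma\in\OO$ changes neither $m(\xi)$ nor $\langle s\rangle$,
so we may assume that $0\leq s\leq 1/2$.
Let $1<\lambda<1+\delta$, and take $(X,Y)$ from Lemma~\ref{L:shift}. Then
\begin{equation}\label{E:three}
  |XY|<\lambda\,,\qquad |X-1|\,|Y|\geq 1+\delta\,,\qquad |X|\,|Y+1|\geq 1+\delta\,.
\end{equation}
It follows that $|X-1|>|X|$ and $|Y+1|>|Y|$, that is, $X<1/2$ and $Y>-1/2$. Hence $X-1-Y<0$.
Since $(X-1,Y)\in\xi+\OO$, we also have $X-1-Y=(s+j)\sqrt D$ for some $j\in\Z$, and necessarily $j\leq-1$. Therefore
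\begin{equation}\label{E:lower}
  |X|+|Y|\geq Y-X\geq(1-s)\sqrt D-1\,.
\end{equation}

Now put $\theta=1+\delta-\lambda>0$. From \eqref{E:three} we get $1+\delta\leq|XY|+|Y|<\lambda+|Y|$, so $|Y|>\theta$.
In the same way $|X|>\theta$. Expanding $(|X|-\theta)(|Y|-\theta)>0$ gives
\[
  |X|+|Y|<\theta+\frac{\lambda}{\theta}\,.
\]
We compare this with \eqref{E:lower} and let $\lambda\to1$, so that $\theta\to\delta$.
\end{proof}

\begin{corollary}\label{C:bound}
A generalized Euclidean real quadratic order has $D<1073$.
\end{corollary}

\begin{proof}
Suppose that $D\geq 1073$. Then $\sqrt D>32.75>\frac{16}{15}(16+6\sqrt6)$, so Theorem~\ref{T:davenport} provides
$\xi\in K$ with $m(\xi)\geq 16/15$.
Proposition~\ref{P:quadratic} with $\delta=1/15$ yields $\sqrt D\leq 32+2/15$, a contradiction.
\end{proof}

\section{Non-principal ideals}\label{S:ideals}

It remains to prove Proposition~\ref{P:class}. Let $K$ be a real quadratic field with $h>1$, and let $\fp$ be a
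non-principal integral ideal of least norm. Then $\fp$ is prime, since otherwise it would be a product of
principal ideals. Inert primes are principal, so the norm of $\fp$ is a prime number $p$.
Minkowski's bound gives $2p\leq\sqrt D$. We write $\fp'$ for the conjugate of $\fp$.

\begin{lemma}\label{L:ideal}
Suppose that $\fp'=\fp$, or that $\fp'$ and $\fp$ lie in different ideal classes.
Then there exists $\xi=(r+s\sqrt D)/2\in K$ with $s=1/p$ and $m(\xi)\geq 1+1/p$.
\end{lemma}

\begin{proof}
Write $\fp'=\Z p+\Z\,(b+\sqrt D)/2$ with $b\in\Z$. Since $\fp^{-1}=p^{-1}\fp'$, the element
$\xi=(b+\sqrt D)/(2p)$ lies in $\fp^{-1}$, and it does not lie in $\OO$.
For $\gamma\in\OO$, consider $\fb=(\xi-\gamma)\fp$. This is a nonzero integral ideal in the class of $\fp$,
so its norm is at least $p$. We have $\fb\neq\fp$, because $\xi-\gamma\notin\OO$, and then $\fb\neq\fp'$ by hypothesis.
As $\fp$ and $\fp'$ are the only ideals of norm $p$, we conclude that $p\,|N(\xi-\gamma)|=N(\fb)\geq p+1$.
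\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:class}]
Assume that the hypothesis of Lemma~\ref{L:ideal} holds. Proposition~\ref{P:quadratic} with $s=\delta=1/p$ gives
\[
  \sqrt D\leq\frac{p^2+p+1}{p-1}=p+2+\frac{3}{p-1}\,.
\]
For $p\geq 5$ the right side is less than $2p$, contrary to Minkowski's bound.
For $p=2,3$ it is at most $7$, contrary to $D>49$.

Hence $\fp'\neq\fp$, and these two ideals lie in the same class.
As $\fp\fp'=p\OO$, that class has order two, and so $h$ is even.
If $D$ is even and the prime above $2$ were non-principal, then this prime would be $\fp$, and we would have $\fp'=\fp$.
\end{proof}

This finishes the proof of Theorem~\ref{T:main}.

\begin{remark}
The two fields of Theorem~\ref{T:jqs} survive this argument for different reasons.
When $D=40$, Lemma~\ref{L:ideal} applies with $p=2$, but \eqref{E:key} becomes the true inequality $\sqrt{10}\leq 7/2$.
When $D=65$, the two primes above $2$ are distinct and lie in the same non-principal class, so the lemma does not apply.
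\end{remark}

\end{document}
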